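\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\we}{w_\eps}
\newcommand{\lep}{\ell_\eps}
\newcommand{\se}{\sigma_\eps}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_Q}
\newcommand{\iinf}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\Ca}{C^{\gamma,\gamma/2}}
\newcommand{\Cb}{C^{2+\gamma,1+\gamma/2}}

\title{A short proof of generalized solvability and smoothness\\
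in a forager-exploiter model with superlinear degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for the taxis cascade
\[
u_t=\Delta u-\nabla\cdot(u\nabla w)+f(u),\quad
v_t=\Delta v-\nabla\cdot(v\nabla u)+g(v),\quad
w_t=\Delta w-(u+v)w-\mu w+r,
\]
where $-f$ and $-g$ grow like $s^\alpha$ and $s^\beta$. For planar domains, Black obtained
global generalized solutions when $\alpha>1+\sqrt2$ and
$\min\{\alpha,\beta\}>\frac{\alpha+1}{\alpha-1}$, and proved their eventual smoothness under
further hypotheses. We give a short proof of both results. The approximate solutions are
produced by a time delay which decouples the system, and the passage to the limit uses only
weak convergence of gradients. The existence proof works in every dimension and needs only
$\alpha>2$ and $\beta\ge\frac{\alpha+1}{\alpha-1}$. In the plane, the solution is classical for
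all positive times if also $\beta>2$.
\end{abstract}

\section{Introduction}

Some animals search for food themselves, while others find it by following those who search.
Tania, Vanderlei, Heath and Edelstein-Keshet \cite{Tania} modelled this by a cascade of two
taxis mechanisms: foragers of density $u$ move up the gradient of a nutrient $w$, and
exploiters of density $v$ move up the gradient of $u$. With proliferation and death included,
one arrives at
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla w)+f(u), && x\in\Omega,\ t>0,\\
&v_t=\Delta v-\nabla\cdot(v\nabla u)+g(v), && x\in\Omega,\ t>0,\\
&w_t=\Delta w-(u+v)w-\mu w+r(x,t), && x\in\Omega,\ t>0,\\
&\partial_\nu u=\partial_\nu v=\partial_\nu w=0, && x\in\partial\Omega,\ t>0,\\
&(u,v,w)(\cdot,0)=(u_0,v_0,w_0), && x\in\Omega.
\end{aligned}
\right.
\end{equation}

For $f=g=0$, global classical solutions exist in one dimension \cite{TW}, and global
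generalized solutions exist in any dimension under a smallness condition on $w_0$ and $r$
\cite{W19}. Black \cite{Black} showed that in the plane no smallness is needed if $f$ and $g$
describe sufficiently strong degradation, of orders $\alpha$ and $\beta$. His result allows
$\beta$ to be close to $1$ when $\alpha$ is large. For sources of the form $as-bs^\alpha$ and
$a's-b's^\beta$, global bounded classical solutions were subsequently found in \cite{WW} and
\cite{Wang1}. The latter paper covers $\alpha\ge2$, $\beta>2$ in the plane and
$\alpha,\beta>\frac{n+2}2$ in dimension $n\ge3$. The planar case $f=0$, $\beta\ge2$ is treated
in \cite{Wang2}. None of these three papers reaches $\beta<2$.

The main obstacle in the construction of generalized solutions is the term
\begin{equation}\label{mixed}
\frac{v}{1+v}\,\nabla\ln(1+v)\cdot\nabla u
\end{equation}
in the equation for $\ln(1+v)$. Along approximate solutions $(\ue,\ve,\we)$, the basic estimates
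give only weak $L^2$ convergence of the two gradients. In \cite{Black} this is overcome by
proving that $\nabla\ue$ converges strongly, through $L^q$ estimates with $q>2$, several
equi-integrability lemmas, and an argument with Steklov averages taken from \cite{W15}. General
criteria for strong convergence of gradients are now available \cite{Fuest}, but the one for
unweighted gradients still requires $L^1$ convergence of $\ue(u_{\eps t}-\Delta\ue)$. The
purpose of this note is to show that strong convergence of $\nabla\ue$ is not needed.

\medskip\noindent\textbf{Main results.}
Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with smooth boundary,
$\mu\ge0$, and $r\in C^1(\Ob\times[0,\infty))$ is nonnegative. The functions
$f,g\in C^1([0,\infty))$ satisfy $f(0)\ge0$, $g(0)\ge0$ and
\begin{equation}\label{fg}
-k_fs^\alpha-l_f\le f(s)\le-K_fs^\alpha+L_f,\qquad
-k_gs^\beta-l_g\le g(s)\le-K_gs^\beta+L_g\qquad(s\ge0),
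\end{equation}
where $\alpha,\beta>1$, $k_f,K_f,k_g,K_g>0$ and $l_f,L_f,l_g,L_g\ge0$. The initial data are
nonnegative, with
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad w_0\in W^{2,\infty}(\Omega),\qquad
\partial_\nu w_0=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{theorem}\label{thm1}
If
\begin{equation}\label{cond}
\alpha>2\qquad\text{and}\qquad\beta\ge\frac{\alpha+1}{\alpha-1},
\end{equation}
then \eqref{sys} has a global generalized solution in the sense of Definition~\ref{def}.
\end{theorem}

For larger exponents the same solution is smooth.

\begin{theorem}\label{thm2}
Assume \eqref{cond} and $\min\{\alpha+1,\beta\}>\frac{n+2}{2}$. Then the functions $u,v,w$
constructed in the proof of Theorem~\ref{thm1} belong to $C^{2,1}(\Ob\times(0,\infty))$ and
satisfy the differential equations and boundary conditions of \eqref{sys} classically for all
$t>0$.
\end{theorem}

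\begin{remark}\mbox{}
\begin{enumerate}
\item[i)] Theorem~\ref{thm1} contains \cite[Theorem~1.1]{Black}, which has the same solution
concept and assumes $n=2$, $\alpha>1+\sqrt2$ and $\min\{\alpha,\beta\}>\frac{\alpha+1}{\alpha-1}$.
It also admits $(\alpha,\beta)=(3,2)$, that is, cubic degradation of the foragers together with
logistic growth of the exploiters.
\item[ii)] Theorem~\ref{thm2} contains \cite[Theorem~1.2]{Black}. Indeed, if $n=2$ and
$\alpha,\beta>1+\sqrt2$, then $\frac{\alpha+1}{\alpha-1}<1+\sqrt2<\beta$, so our hypotheses hold.
The waiting time and the assumptions $\mu>0$ and $r\in L^1((0,\infty);L^\infty(\Omega))$ of
\cite{Black} are not needed. As there, the statement concerns the solution given by the
existence proof, and no uniqueness is claimed.
\item[iii)] For the sources considered in \cite{Wang1} and smoother data, classical solvability
in the planar range of Theorem~\ref{thm2} is already known from that paper. It also gives
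bounds that are uniform in time, which we do not pursue.
\end{enumerate}
\end{remark}

\noindent\textbf{Outline of the approach.}
Section~\ref{sec2} recalls the solution concept. In Section~\ref{sec3} we delay the factor
$u+v$ in the third equation. The system can then be solved one scalar equation at a time, with
no local existence theory for systems and no continuation argument. In Section~\ref{sec4} we
test the first equation with $\ue$ and use maximal regularity to bound $\Delta\ue$ in
$L^{(\alpha+1)/\alpha}$. Section~\ref{sec5} extracts limits. In Section~\ref{sec6} we write
\eqref{mixed} as the scalar product of $\nabla u$ with the gradient of a function of $v$ that
grows only logarithmically. This function converges in every $L^p$ with $p<\infty$, so one
integration by parts identifies the limit and proves Theorem~\ref{thm1}. The independent
Section~\ref{sec7} proves Theorem~\ref{thm2}.

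Several ingredients are borrowed. The estimates for $\we$, the testing of the first equation
against $\Delta\we$ and the estimate for $\ln(1+\ve)$ follow \cite{Black,W15,W19}. Maximal
regularity is applied to the forager equation, for other purposes, in \cite[Section~8]{Black}
and \cite{Wang2}. Retardation is a classical way to construct approximate solutions, used for
instance in \cite{CKN}. The integration by parts in Lemma~\ref{lem:mixed} is the simplest case
of the div-curl argument of Murat and Tartar \cite{Murat}. The order of the estimates in
Lemma~\ref{lem:bdd} is that of \cite{Wang1}. The results we use without proof are standard
facts on scalar parabolic equations and function spaces, and are stated where they are needed.

\section{The generalized solution concept}\label{sec2}

The following is Definition~2.1 of \cite{Black}, which builds on \cite{W15,W19}. It replaces the
second equation by a supersolution property of $\ln(1+v)$ and an upper bound for the mass.

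\begin{definition}\label{def}
Let $u,v,w$ be nonnegative functions on $\Omega\times(0,\infty)$ and put $\ell:=\ln(1+v)$.
Suppose that for every $T>0$,
\[
u,w,\ell\in L^2((0,T);W^{1,2}(\Omega)),\qquad w\in L^\infty(\Omega\times(0,T)),\qquad
v,\ f(u),\ \tfrac{g(v)}{1+v}\in L^1(\Omega\times(0,T)).
\]
We call $(u,v,w)$ a \emph{global generalized solution} of \eqref{sys} if
\begin{align}
-\iinf u\varphi_t-\io u_0\varphi(\cdot,0)
&=\iinf\Big((u\nabla w-\nabla u)\cdot\nabla\varphi+f(u)\varphi\Big),\label{wu}\\
-\iinf w\varphi_t-\io w_0\varphi(\cdot,0)
&=\iinf\Big(-\nabla w\cdot\nabla\varphi+\big(r-(u+v)w-\mu w\big)\varphi\Big)\label{ww}
\end{align}
for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$, if
\begin{equation}\label{wv}
\begin{split}
-\iinf\ell\psi_t-\io\ln(1+v_0)\psi(\cdot,0)
\ge{}&\iinf|\nabla\ell|^2\psi-\iinf\frac{v}{1+v}(\nabla\ell\cdot\nabla u)\psi\\
&+\iinf\Big(\frac{v}{1+v}\nabla u-\nabla\ell\Big)\cdot\nabla\psi+\iinf\frac{g(v)}{1+v}\psi
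\end{split}
\end{equation}
for all nonnegative $\psi\in C_0^\infty(\Ob\times[0,\infty))$, and if
\begin{equation}\label{mass}
\io v(\cdot,t)\le\io v_0+\int_0^t\!\!\io g(v)\qquad\text{for a.e. }t>0.
\end{equation}
\end{definition}

\noindent\textbf{Notation.}
For $T>0$ we write $Q=Q_T:=\Omega\times(0,T)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(Q)}$. All
estimates hold for every $T>0$. Constants $C$ may depend on $T$, on the data and on the
exponents involved, but never on $\eps$. We fix the H\"older exponent $\gamma:=\frac12$ and
assume \eqref{cond} from now on.

\section{Delayed approximating systems and their basic properties}\label{sec3}

Let $(e^{t\Delta})_{t\ge0}$ be the Neumann heat semigroup on $\Omega$. For $\eps\in(0,1)$ we
consider
\begin{equation}\label{app}
\left\{
\begin{aligned}
&u_{\eps t}=\Delta\ue-\nabla\cdot(\ue\nabla\we)+f(\ue),\\
&v_{\eps t}=\Delta\ve-\nabla\cdot(\ve\nabla\ue)+g(\ve),\\
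&w_{\eps t}=\Delta\we-\se\we-\mu\we+r,\qquad
 \se(x,t):=(\ue+\ve)\big(x,\max\{t-\eps,0\}\big),
\end{aligned}
\right.
\end{equation}
with homogeneous Neumann conditions and initial data $e^{\eps\Delta}u_0$, $e^{\eps\Delta}v_0$,
$e^{\eps\Delta}w_0$. These data are smooth and nonnegative, satisfy the boundary condition, and
converge uniformly to $u_0,v_0,w_0$ as $\eps\searrow0$. They have the same integrals as
$u_0,v_0,w_0$ and no larger supremum norms.

To solve \eqref{app} we only need the textbook method of sub- and supersolutions for one
semilinear equation \cite[Chapter~2]{Pao}, together with Schauder regularity
\cite[Theorem~IV.5.3]{LSU}. We use it in the following form.

\begin{lemma}\label{lem:scalar}
Let the vector field $b$ and the functions $c,d$ be of class $\Ca(\overline Q)$, let
$h\in C^1([0,\infty))$, and put $F(x,t,s):=c(x,t)s+h(s)+d(x,t)$. Let
$0\le z_0\in C^{2+\gamma}(\Ob)$ satisfy $\partial_\nu z_0=0$. Suppose that $F(x,t,0)\ge0$, and
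that some nonnegative $\overline z\in C^1([0,T])$ satisfies $\overline z(0)\ge\max z_0$ and
$\overline z'(t)\ge F(x,t,\overline z(t))$ in $Q$. Then
\[
z_t=\Delta z-b\cdot\nabla z+F(x,t,z),\qquad\partial_\nu z=0,\qquad z(\cdot,0)=z_0
\]
has exactly one nonnegative solution $z\in\Cb(\overline Q)$, and $z\le\overline z$.
\end{lemma}

\begin{lemma}\label{lem:global}
For each $\eps\in(0,1)$, problem \eqref{app} has a global nonnegative solution whose components
belong to $\Cb(\overline{Q_T})$ for all $T>0$.
\end{lemma}

\begin{proof}
Suppose that such a solution is known on $[0,k\eps]$. For $k=0$ this just means that the
initial data are given. With $T:=(k+1)\eps$, the coefficient $\se$ is then a known nonnegative
function in $\Ca(\overline{Q_T})$. Lemma~\ref{lem:scalar}, with
\begin{equation}\label{supw}
\overline z(t)=\|w_0\|_{L^\infty(\Omega)}+t\|r\|_\infty,
\end{equation}
gives $\we$ on $[0,T]$. The first equation now has the form in Lemma~\ref{lem:scalar} with
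$b=\nabla\we$ and $F=f(s)-s\Delta\we$. We have $f(0)\ge0$, and since $\alpha>1$, every
sufficiently large constant can serve as $\overline z$. This gives $\ue$ on $[0,T]$. The same
argument with $b=\nabla\ue$ and $F=g(s)-s\Delta\ue$ gives $\ve$. By uniqueness the new triple
extends the old one, and we conclude by induction on $k$.
\end{proof}

Integration of the second equation gives
\begin{equation}\label{masse}
\io\ve(\cdot,t)+\int_0^t\!\!\io\big(L_g-g(\ve)\big)=\io v_0+L_g|\Omega|t\qquad(t>0),
\end{equation}
and $L_g-g(\ve)\ge K_g\ve^\beta$ by \eqref{fg}. Together with the supersolution \eqref{supw},
this shows that
\begin{equation}\label{basic}
\|\we\|_\infty+\sup_{t\in[0,T]}\io\ve(\cdot,t)+\|\ve\|_\beta\le C.
\end{equation}

\section{Uniform estimates}\label{sec4}

We first record a standard consequence of maximal regularity.

\begin{lemma}\label{lem:heat}
Let $1<q<\infty$. There is $C>0$ such that for every $z\in C^{2,1}(\overline Q)$ with
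$\partial_\nu z=0$, the functions $H:=z_t-\Delta z$ and $z_0:=z(\cdot,0)$ satisfy
\begin{align}
\|\Delta z\|_q&\le C\|H\|_q+\|\Delta e^{t\Delta}z_0\|_q,\label{MR}\\
\|\nabla z\|_{2q}^2&\le C\|z\|_\infty\|H\|_q+C\|\nabla z_0\|_{L^{2q}(\Omega)}^2.\label{GN}
\end{align}
\end{lemma}

\begin{proof}
The function $y:=z-e^{t\Delta}z_0$ solves $y_t-\Delta y=H$ with zero initial value. Maximal
regularity \cite{HP} states that $\|y\|_{L^q((0,T);W^{2,q}(\Omega))}\le C\|H\|_q$, which gives
\eqref{MR}. The Gagliardo--Nirenberg inequality
$\|\nabla\phi\|^2_{L^{2q}(\Omega)}\le C\|\phi\|_{L^\infty(\Omega)}\|\phi\|_{W^{2,q}(\Omega)}$
of \cite{Nir} then gives $\|\nabla y\|_{2q}^2\le C\|y\|_\infty\|H\|_q$. Now \eqref{GN} follows
from $\|y\|_\infty\le2\|z\|_\infty$ and the bound
\begin{equation}\label{sg1}
\|\nabla e^{t\Delta}\phi\|_{L^p(\Omega)}\le C\|\nabla\phi\|_{L^p(\Omega)}
\qquad(t>0,\ 2\le p<\infty)
\end{equation}
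from \cite[Lemma~1.3\,(iii)]{W10}.
\end{proof}

The terms involving initial values will cause no trouble. By \eqref{init} and \eqref{sg1}, the
last term in \eqref{GN} is bounded uniformly in $\eps$ for $z=\ue$ and $z=\we$. For the last
term in \eqref{MR}, the identity $\Delta e^{t\Delta}w_0=e^{t\Delta}\Delta w_0$ and the energy
identity for the heat equation give
\begin{equation}\label{free}
\|\Delta e^{(t+\eps)\Delta}w_0\|_\infty\le\|\Delta w_0\|_{L^\infty(\Omega)},\qquad
\|\Delta e^{(t+\eps)\Delta}u_0\|_2\le\|\nabla u_0\|_{L^2(\Omega)}.
\end{equation}

\begin{lemma}\label{lem:w}
For $1<q\le\beta$ we have
\[
\|w_{\eps t}-\Delta\we\|_q+\|\Delta\we\|_q+\|\nabla\we\|_{2q}^2\le C\big(1+\|\ue\|_q\big).
\]
\end{lemma}

\begin{proof}
For $t\le\eps$ the function $\se$ is bounded uniformly in $\eps$, and for $t>\eps$ it is a
translate of $\ue+\ve$. Hence $\|\se\|_q\le C+\|\ue\|_q+\|\ve\|_q$. The third equation of
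\eqref{app} and \eqref{basic} now give the bound for the first term, and Lemma~\ref{lem:heat}
gives the other two.
\end{proof}

The next lemma is the place where \eqref{cond} enters. Put
\[
\rho:=\frac{\alpha+1}{\alpha-1},\qquad\theta:=\frac{\alpha+1}{\alpha}.
\]
Then $1<\theta<2$, while \eqref{cond} gives $1<\rho\le\beta$ and $\rho<3<\alpha+1$.

\begin{lemma}\label{lem:u}
We have
\begin{align}
\|\ue\|_{\alpha+1}+\|\nabla\ue\|_2+\|\Delta\we\|_\rho+\|\nabla\we\|_{2\rho}&\le C,\label{u1}\\
\|u_{\eps t}-\Delta\ue\|_\theta+\|\Delta\ue\|_\theta&\le C.\label{u2}
\end{align}
\end{lemma}

\begin{proof}
Testing the first equation of \eqref{app} with $\ue$ gives
\[
\frac12\frac{d}{dt}\io\ue^2+\io|\nabla\ue|^2=-\frac12\io\ue^2\Delta\we+\io\ue f(\ue).
\]
Let $Y:=\|\ue\|_{\alpha+1}$. By Lemma~\ref{lem:w}, $\|\Delta\we\|_\rho\le C(1+Y)$. We integrate
in time and use \eqref{fg} and H\"older's inequality with $\frac2{\alpha+1}+\frac1\rho=1$ to get
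\[
\|\nabla\ue\|_2^2+K_fY^{\alpha+1}\le C+CY+\tfrac12Y^2\|\Delta\we\|_\rho\le C(1+Y^3).
\]
Since $\alpha+1>3$, this bounds $Y$ and $\|\nabla\ue\|_2$. Lemma~\ref{lem:w} then completes the
proof of \eqref{u1}.

Next we write
\begin{equation}\label{Hu}
u_{\eps t}-\Delta\ue=-\nabla\ue\cdot\nabla\we-\ue\Delta\we+f(\ue).
\end{equation}
Because $\frac12+\frac1{2\rho}=\frac1{\alpha+1}+\frac1\rho=\frac1\theta$ and
$|f(s)|\le C(1+s^\alpha)$, each term on the right is bounded in $L^\theta(Q)$ by \eqref{u1}. As
$\theta<2$, the bound for $\Delta\ue$ follows from \eqref{MR} and \eqref{free}.
\end{proof}

For the exploiters we set
\[
\lep:=\ln(1+\ve),\qquad\Phi(s):=s+e^{-s}\quad(s\ge0),
\]
so that $\Phi'(\lep)=\frac{\ve}{1+\ve}\in[0,1]$. Dividing the second equation of \eqref{app} by
$1+\ve$ gives
\begin{equation}\label{ell}
\ell_{\eps t}=\nabla\cdot\big(\nabla\lep-\Phi'(\lep)\nabla\ue\big)
+|\nabla\lep|^2-\nabla\Phi(\lep)\cdot\nabla\ue+\frac{g(\ve)}{1+\ve}.
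\end{equation}

\begin{lemma}\label{lem:v}
For every $p\in[1,\infty)$ we have
\[
\|\lep\|_p+\Big\|\frac{g(\ve)}{1+\ve}\Big\|_{\beta/(\beta-1)}+\|\nabla\lep\|_2\le C.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{basic}, since $(\ln(1+s))^p\le Cs$ and
$|g(s)|\le C(1+s)^\beta$ for $s\ge0$. Integrating \eqref{ell} over $Q$ and using
$0\le\lep\le\ve$ and \eqref{basic}, we obtain
\[
\|\nabla\lep\|_2^2\le\io\ve(\cdot,T)+\|\nabla\lep\|_2\|\nabla\ue\|_2
+\Big\|\frac{g(\ve)}{1+\ve}\Big\|_1\le C+C\|\nabla\lep\|_2,
\]
where the last step uses \eqref{u1}.
\end{proof}

\section{Extraction of limit functions}\label{sec5}

We use the Aubin--Lions lemma \cite[Corollary~4]{Simon} in the following form: a family that is
bounded in $L^2((0,T);W^{1,2}(\Omega))$, and whose time derivatives are bounded in
$L^1((0,T);(W^{n+1,2}(\Omega))^*)$, is relatively compact in $L^2(Q)$.

\begin{proposition}\label{prop}
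There are nonnegative functions $u,v,w$ with the regularity required in Definition~\ref{def},
and a sequence $\eps=\eps_j\searrow0$ along which, for every $T>0$ and with $\ell:=\ln(1+v)$,
\begin{alignat}{2}
(\ue,\we,\lep)&\to(u,w,\ell)&\quad&\text{in }L^2(Q)\text{ and a.e. in }Q,\label{c1}\\
(\nabla\ue,\nabla\we,\nabla\lep)&\rightharpoonup(\nabla u,\nabla w,\nabla\ell)
&&\text{in }L^2(Q),\label{c2}\\
\lep&\to\ell&&\text{in }L^p(Q)\text{ for all }p\in[1,\infty),\label{c3}\\
\big(\ve,\ f(\ue),\ \tfrac{g(\ve)}{1+\ve}\big)&\to\big(v,\ f(u),\ \tfrac{g(v)}{1+v}\big)
&&\text{in }L^1(Q),\label{c4}\\
\se\we&\to(u+v)w&&\text{in }L^1(Q).\label{c5}
\end{alignat}
\end{proposition}

\begin{proof}
By \eqref{basic} and Lemmas~\ref{lem:w}--\ref{lem:v}, each of $\ue,\we,\lep$ is bounded in
$L^2((0,T);W^{1,2}(\Omega))$. By the same lemmas and \eqref{ell}, each has a time derivative of
the form $\nabla\cdot J_\eps+h_\eps$, where $J_\eps\cdot\nu=0$ on $\partial\Omega$ and
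$J_\eps,h_\eps$ are bounded in $L^1(Q)$. Since $W^{n+1,2}(\Omega)\hookrightarrow C^1(\Ob)$, the
Aubin--Lions lemma applies. A diagonal argument over $T\in\mathbb N$ gives nonnegative limits
$u,w,\ell$ satisfying \eqref{c1} and \eqref{c2}, and $w\in L^\infty(Q)$ by \eqref{basic}. We put
$v:=e^\ell-1$, so that $\ve\to v$ a.e.

A sequence that converges a.e.\ and is bounded in $L^p(Q)$ converges in $L^q(Q)$ for
$1\le q<p$. Thus \eqref{c3} and \eqref{c4} follow from Lemma~\ref{lem:v} and the bounds for
$\ve$ in $L^\beta(Q)$ and for $f(\ue)$ in $L^\theta(Q)$.

Finally, $\ue+\ve\to u+v$ in $L^1(Q)$, translations are continuous in $L^1$, and $\se$ is
uniformly bounded for $t\le\eps$. Hence $\se\to u+v$ in $L^1(Q)$. Since $\we\to w$ boundedly
a.e., this gives \eqref{c5}.
\end{proof}

\section{Identification of the limit -- Proof of Theorem~\ref{thm1}}\label{sec6}

We can now pass to the limit in the term \eqref{mixed}, although both of its gradients are only
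known to converge weakly.

\begin{lemma}\label{lem:mixed}
For every $\psi\in C^1(\overline Q)$,
\[
\iq\psi\,\nabla\Phi(\lep)\cdot\nabla\ue\to\iq\psi\,\frac{v}{1+v}\,\nabla\ell\cdot\nabla u
\qquad\text{as }\eps=\eps_j\searrow0.
\]
\end{lemma}

\begin{proof}
Since $0\le\Phi'\le1$, the chain rule shows that $\Phi(\ell)\in L^2((0,T);W^{1,2}(\Omega))$
with $\nabla\Phi(\ell)=\frac v{1+v}\nabla\ell$. Moreover, $D_\eps:=\Phi(\lep)-\Phi(\ell)$
satisfies $|D_\eps|\le|\lep-\ell|$. Integrating by parts and using $\partial_\nu\ue=0$, we find
\[
\iq\psi\,\nabla\Phi(\lep)\cdot\nabla\ue
=\iq\psi\,\nabla\Phi(\ell)\cdot\nabla\ue
-\iq D_\eps\big(\psi\Delta\ue+\nabla\psi\cdot\nabla\ue\big).
\]
By \eqref{c2}, the first integral on the right has the asserted limit. The second tends to
zero: the bracket is bounded in $L^\theta(Q)$ by Lemma~\ref{lem:u}, and $D_\eps\to0$ in the
dual space $L^{\alpha+1}(Q)$ by \eqref{c3}.
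\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
Let $(u,v,w)$ be given by Proposition~\ref{prop}. For a given test function, we choose $T$ so
that it vanishes for $t\ge T$.

Test the first and third equations of \eqref{app} with $\varphi$. By \eqref{c1} and \eqref{c2},
$\ue\nabla\we\rightharpoonup u\nabla w$ in $L^1(Q)$. The other terms converge by
Proposition~\ref{prop} and the uniform convergence of the initial data. This proves \eqref{wu}
and \eqref{ww}.

Testing \eqref{ell} with $\psi\ge0$ gives
\begin{align*}
-\iq\lep\psi_t-\io\lep(\cdot,0)\psi(\cdot,0)
={}&\iq|\nabla\lep|^2\psi-\iq\psi\,\nabla\Phi(\lep)\cdot\nabla\ue\\
&+\iq\big(\Phi'(\lep)\nabla\ue-\nabla\lep\big)\cdot\nabla\psi+\iq\frac{g(\ve)}{1+\ve}\psi.
\end{align*}
The left side converges by \eqref{c1} and the convergence of the initial data. On the right,
the first integral is weakly lower semicontinuous, and the second converges by
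Lemma~\ref{lem:mixed}. The third converges by \eqref{c2}, because
$\Phi'(\lep)\to\frac v{1+v}$ in $L^2(Q)$ by dominated convergence. The fourth converges by
\eqref{c4}. This proves \eqref{wv}.

For a.e.\ $t>0$ we have $\ve(\cdot,t)\to v(\cdot,t)$ a.e.\ in $\Omega$. Both integrands on the
left of \eqref{masse} are nonnegative, so Fatou's lemma gives \eqref{mass}.
\end{proof}

\section{Smoothness -- Proof of Theorem~\ref{thm2}}\label{sec7}

In this section $q:=\min\{\alpha+1,\beta\}>\frac{n+2}2$. We first show that both populations
are bounded. For this we use the estimate
\begin{equation}\label{sg2}
\|e^{t\Delta}\nabla\cdot J\|_{L^\infty(\Omega)}\le Ct^{-\frac12-\frac n{2p}}\|J\|_{L^p(\Omega)}
\qquad(0<t\le T,\ 1<p<\infty)
\end{equation}
for $J\in C^1(\Ob;\mathbb R^n)$ with $J\cdot\nu=0$. It is the dual form of the bound for
$\nabla e^{t\Delta}\colon L^1\to L^{p/(p-1)}$ in \cite[Lemma~1.3\,(ii)]{W10}.

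\begin{lemma}\label{lem:bdd}
We have $\|\ue\|_\infty+\|\ve\|_\infty\le C$.
\end{lemma}

\begin{proof}
Let $p:=2q>n+2$. Lemma~\ref{lem:w} and \eqref{u1} give
$\|\Delta\we\|_q+\|\nabla\we\|_p\le C$. Put $y(t):=\|\ue(\cdot,t)\|_{L^\infty(\Omega)}$. Since
$\ue\ge0$ and $f\le L_f$, Duhamel's formula and \eqref{sg2} give
\[
y(t)\le\|u_0\|_{L^\infty(\Omega)}+L_fT
+C\int_0^t(t-s)^{-\frac12-\frac n{2p}}\|\nabla\we(\cdot,s)\|_{L^p(\Omega)}\,y(s)\,ds.
\]
The condition $p>n+2$ means that $(\frac12+\frac n{2p})\frac p{p-1}<1$. By H\"older's
inequality,
\[
y(t)^p\le C+C\int_0^t\|\nabla\we(\cdot,s)\|_{L^p(\Omega)}^p\,y(s)^p\,ds,
\]
and Gr\"onwall's lemma yields $\|\ue\|_\infty\le C$.

With this bound, \eqref{GN} and \eqref{Hu} give
\[
\|\nabla\ue\|_p^2\le C\big(1+\|\nabla\ue\|_p\|\nabla\we\|_p+\|\Delta\we\|_q\big)
\le C\big(1+\|\nabla\ue\|_p\big),
\]
so $\|\nabla\ue\|_p\le C$. The argument of the first paragraph, with $(\ve,\ue,g)$ in place of
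$(\ue,\we,f)$, now yields $\|\ve\|_\infty\le C$.
\end{proof}

The rest is linear theory. We say that a family is bounded in a function space \emph{for
positive times} if, for each $\tau\in(0,T)$, its norms over $\Omega\times(\tau,T)$ stay bounded
as $\eps\searrow0$. Let $z_\eps\in\Cb(\overline Q)$ solve
\[
z_{\eps t}-\Delta z_\eps+b_\eps\cdot\nabla z_\eps=H_\eps,\qquad\partial_\nu z_\eps=0,
\]
and fix $m>2(n+2)$. The $L^m$ and Schauder estimates
\cite[Sections~IV.9 and~IV.5]{LSU}, applied to the product of $z_\eps$ with a cutoff in time,
and the embedding \cite[Lemma~II.3.3]{LSU} give the following, where all bounds are meant for
positive times.
\begin{enumerate}
\item[(a)] If $z_\eps$ and $b_\eps$ are bounded in $L^\infty$ and $H_\eps$ is bounded in $L^m$,
then $z_\eps$ is bounded in $W^{2,1}_m$. Hence $z_\eps$ and $\nabla z_\eps$ are bounded in $\Ca$.
\item[(b)] If $z_\eps$, $b_\eps$ and $H_\eps$ are bounded in $\Ca$, then $z_\eps$ is bounded in
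$\Cb$.
\end{enumerate}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
By \eqref{basic} and Lemma~\ref{lem:bdd}, the functions $\ue,\ve,\we,\se$ are bounded in
$L^\infty(Q)$. We apply (a) to the following triples $(z_\eps,b_\eps,H_\eps)$, in this order:
\[
\big(\we,\ 0,\ r-\se\we-\mu\we\big),\qquad
\big(\ue,\ \nabla\we,\ f(\ue)-\ue\Delta\we\big),\qquad
\big(\ve,\ \nabla\ue,\ g(\ve)-\ve\Delta\ue\big).
\]
Each step supplies the hypotheses of the next. It follows that $\ue,\ve,\we$ are bounded in
$\Ca$ for positive times, and hence so is $\se$. Since $f$, $g$ and $r$ are $C^1$, we can now
apply (b) to the same triples in the same order. Thus $\ue,\ve,\we$ are bounded in $\Cb$ for
positive times.

By the Arzel\`a--Ascoli theorem and Proposition~\ref{prop}, $(\ue,\ve,\we)\to(u,v,w)$ in
$C^{2,1}(\Ob\times[\tau,T])$ along $\eps=\eps_j$, for all $0<\tau<T$. In particular
$\se\to u+v$ uniformly on these sets. Letting $\eps=\eps_j\searrow0$ in \eqref{app} and in the
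boundary conditions completes the proof.
\end{proof}

\end{document}
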